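\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\sH{{\sf H}}\def\Tr{\operatorname{Tr}}\def\diag{\operatorname{diag}}
\def\d{\,\mathrm{d}}\def\<{\langle}\def\>{\rangle}
\def\fg{\mathfrak{g}}\def\ft{\mathfrak{t}}\def\E{\mathbb{E}}
\def\lu{\lambda^{\uparrow}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Optimal joint estimation of noncommuting quantum observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simultaneous unbiased estimation of all observables in a Lie algebra from $N$ copies of
an unknown state. For every algebra and every $N$ we find the optimal joint measurement and its exact
error, for all convex costs invariant under the associated group, in the worst case or on average
over each orbit of states. For the algebra of all observables the optimum is the debiased Keyl
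estimator, whose variance was known to be minimal only among read-outs of Keyl's own measurement.
Among covariant unbiased estimators we also prove that it minimizes every convex function of the
estimate in the operator order, and that for pure states and for qubits it minimizes every convex cost.
\end{abstract}
\maketitle

\section{Introduction}

Experiments often have to extract many ensemble averages from one batch of identically prepared
systems: the components of a spin, the two-point functions of a fermionic system, or all entries of a
density matrix. The most general strategy is a positive operator valued measure (POVM) on the whole
batch, whose outcome is the list of estimates. Unbiased strategies are of particular interest, since
their results can be pooled over batches with no systematic error.

For one observable $A$ the best unbiased strategy is known. D'Ariano, Giovannetti and Perinotti
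\cite{DGP} proved that no POVM on $\rho^{\otimes N}$ improves on the variance
$(\<A^2\>_\rho-\<A\>_\rho^2)/N$ of the sample mean. There are analogous results for one polynomial
function of the state \cite{GB,BOW,DWC}. In these problems unbiasedness singles out a Hermitian
operator, and it is optimal to measure that operator sharply. For noncommuting observables this is
impossible, and some noise must be added. The limit $N\to\infty$ is governed by the Holevo bound
\cite{YCH}. At the opposite end, Scott \cite{Scott} found the least Hilbert--Schmidt error of linear
tomography with single-copy measurements.

For general $N$ there is a natural candidate. Keyl's measurement \cite{Keyl}, which reduces to
Hayashi's \cite{Hayashi} on pure states and extends to all compact connected groups \cite{BCV},
selects an irreducible representation and then measures its coherent states. Grier, Pashayan and
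Schaeffer \cite{GPS} removed its bias for pure states. Pelecanos, Spilecki and Wright \cite{PSW} did
so for mixed states. They proved that their \emph{debiased Keyl estimator} has the least variance
among unbiased read-outs of Keyl's measurement, and pointed out that a different measurement might do
better. Other sample-optimal unbiased estimators have since been found \cite{PSTW}. Rubin
\cite{Rubin} constructed the fermionic counterpart, again optimizing the read-out of a fixed
measurement. Optimality of Keyl's measurement itself has been studied at the level of large deviation
exponents \cite{GMPW}. Much earlier, Appleby \cite{Appleby} related spin coherent states to optimal
measurements of a spin direction, and asked whether such a relation holds for the generators of every
Lie group.

The question left open by these works is whether any unbiased joint measurement beats the
coherent-state one at finite $N$. To state it precisely, let $\fg$ be a real vector space of Hermitian
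operators on $\sH=\mathbb C^d$, closed under $i[\cdot,\cdot]$, and let $G$ be the compact group
obtained by closing the group generated by the unitaries $e^{iA}$, $A\in\fg$. From one measurement on
$\rho^{\otimes N}$ we want unbiased estimates of $\<A\>_\rho=\Tr[\rho A]$ for all $A\in\fg$. An
estimator can be tuned to a particular state at the expense of others, so we compare arbitrary
estimators over $G$-orbits of states, and covariant estimators state by state.

We prove that the coherent-state measurement, with shifted outcomes, is optimal for all $\fg$, all
$N$ and all invariant convex costs, and that it is essentially the only covariant optimum
(Theorem \ref{t:orbit}). The minimal error, Eq.~\eqref{error}, is that of Ref.~\cite{DGP} plus an
exact term due to noncommutativity. When $\fg$ contains all observables we also treat costs that are
not invariant (Theorem \ref{t:state}). For the unitary and spin groups the estimator and its
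unbiasedness are due to Refs.~\cite{GPS,PSW,Rubin}. Our contribution is the lower bounds over all
measurements, together with the extension to arbitrary $\fg$.

\section{Covariant maps and coherent-state inequalities}

The lower bounds rest on three lemmas about a single irreducible representation. We use the standard
theory of highest weights \cite{Knapp}. Write $g\cdot x=gxg^\dag$, and let $\mathrm dg$ be the
normalized Haar measure of $G$. Fix a $G$-invariant scalar product $(\cdot,\cdot)$ on $\fg$, with norm
$|\cdot|$ and orthonormal basis $\{A_a\}$. Roots and weights are regarded as elements of a maximal
commuting subspace $\ft\subseteq\fg$, and $2\delta$ is the sum of the positive roots. An element
$\mu\in\ft$ is \emph{dominant} if $(\mu,\alpha)\ge0$ for all roots $\alpha>0$. Each $x\in\fg$ is
conjugate to a unique dominant element $x^+$.

Let $\pi_\lambda$ be the irreducible representation of $\fg$ with highest weight $\lambda$, on a space
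$V_\lambda$ of dimension $d_\lambda$. Let $v_\lambda$ be its unit highest weight vector, and put
$\chi=|v_\lambda\>\<v_\lambda|$. With $C_\lambda=(\lambda,\lambda+2\delta)$ one has
\begin{equation}\label{standard}
\<v_\lambda|\pi_\lambda(x)|v_\lambda\>=(\lambda,x),\qquad
\pi_\lambda(x)\le(\lambda,x^+)I,\qquad
\sum_a\pi_\lambda(A_a)^2=C_\lambda I .
\end{equation}
We fix a $\lambda$ for which $V_\lambda$ carries a representation $U_g$ of $G$. An operator on
$V_\lambda$ is determined by its expectations in the coherent states $U_gv_\lambda$ \cite{Simon}.

With $\alpha$ ranging over the roots, define
\begin{equation}\label{shift}
\lu=\lambda+\sum_{(\alpha,\lambda)>0}\alpha,\qquad
\ft_\lambda=\{\mu\in\ft:\ (\mu,\alpha)=0\text{ whenever }(\lambda,\alpha)=0\}.
\end{equation}
A reflection in a root orthogonal to $\lambda$ permutes the terms of the sum, so $\lu\in\ft_\lambda$.
The difference $\lambda+2\delta-\lu$ is a nonnegative combination of simple roots orthogonal to
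$\lambda$. Therefore
\begin{equation}\label{project}
(\mu,\lu)=(\mu,\lambda+2\delta)\qquad\text{for all }\mu\in\ft_\lambda .
\end{equation}
Distinct simple roots have nonpositive scalar product, so a simple root with $(\alpha,\lambda)>0$
has $(\alpha,\lu)\ge(\alpha,\lambda+2\delta)>0$. Thus $\lu$ is dominant and is orthogonal to exactly
the same roots as $\lambda$. In particular $\lu$ determines $\lambda$.

A linear map $Y$ from $\fg$ to the Hermitian operators on $V_\lambda$ is \emph{covariant} if
$Y(g\cdot x)=U_gY(x)U_g^\dag$. Its \emph{symbol} is the element $\mu\in\fg$ defined by
$(\mu,x)=\<v_\lambda|Y(x)|v_\lambda\>$. Part (a) of the next lemma is a classical count of vector
operators. We prove it by a construction that also gives the inequality (b).

\begin{lemma}\label{l:maps}
{\rm(a)} The symbol is a linear bijection from the covariant maps onto $\ft_\lambda$. Denote by
$Y_\mu$ the map with symbol $\mu$, so that $Y_\lambda=\pi_\lambda$.

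{\rm(b)} If $\mu\in\ft_\lambda$ is dominant, then $Y_\mu(x)\le(\mu,x^+)I$ for all $x\in\fg$.

{\rm(c)} For all $\mu\in\ft_\lambda$ one has $\sum_aY_\mu(A_a)\pi_\lambda(A_a)=(\mu,\lu)I$.
\end{lemma}

\begin{proof}
The symbol fixes all coherent-state expectations of $Y(x)$, and hence fixes $Y$. By covariance it
commutes with every $B\in\fg$ for which $v_\lambda$ is an eigenvector of $\pi_\lambda(B)$. Taking
$B\in\ft$ gives $\mu\in\ft$. Taking $B=E_\alpha+E_\alpha^\dag$, with $E_\alpha$ a root vector and
$(\alpha,\lambda)=0$, gives $\mu\in\ft_\lambda$.

The space $\ft_\lambda$ is spanned by the centre of $\fg$ and by the fundamental weights $\omega$ for
which $\lambda-\omega$ is dominant. Its dominant elements are those with nonnegative coefficients
along these $\omega$. It therefore suffices to construct $Y_\mu$, and to check (b) and (c), for these
two kinds of $\mu$. For central $\mu$ the map $Y_\mu(x)=(\mu,x)I$ has all the required properties.

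For $\mu=\omega$, realize $V_\lambda$ as the subrepresentation of $V_{\lambda-\omega}\otimes V_\omega$
generated by $v_{\lambda-\omega}\otimes v_\omega$ (the Cartan product). Let $Y_\omega(x)$ be the
compression of $I\otimes\pi_\omega(x)$ to $V_\lambda$. This map is covariant. By
Eq.~\eqref{standard} applied to $\omega$, its symbol is $\omega$ and it satisfies (b). Expanding the
Casimir operator of the tensor product shows that
$\sum_a\pi_{\lambda-\omega}(A_a)\otimes\pi_\omega(A_a)$ acts on $V_\lambda$ as the scalar
$\frac12(C_\lambda-C_{\lambda-\omega}-C_\omega)$. Hence
\[
\sum_aY_\omega(A_a)\pi_\lambda(A_a)=\tfrac12(C_\lambda-C_{\lambda-\omega}+C_\omega)I
=(\omega,\lambda+2\delta)I ,
\]
which is (c) by Eq.~\eqref{project}.
\end{proof}

Call a POVM $M$ on $V_\lambda$ with outcomes in $\fg$ \emph{unbiased} if
$\int(x,A)M(\mathrm dx)=\pi_\lambda(A)$ for all $A\in\fg$, with absolutely convergent integrals. We
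always write
\begin{equation}\label{density}
M(\mathrm dx)=d_\lambda\,\xi(x)\,m(\mathrm dx),
\end{equation}
where $m=\Tr M/d_\lambda$ is a probability measure and each $\xi(x)$ is a density matrix. Let
$K_\lambda$ be the POVM that measures $d_\lambda U_g\chi U_g^\dag\d g$ and reports $x=g\cdot\lu$.

\begin{corollary}\label{c:sum}
The POVM $K_\lambda$ is unbiased, and every unbiased POVM on $V_\lambda$ obeys the sum rule
\begin{equation}\label{sumrule}
\int\Tr[\xi(x)Y_\mu(x)]\,m(\mathrm dx)=(\mu,\lu)\qquad\text{for all }\mu\in\ft_\lambda .
\end{equation}
\end{corollary}

\begin{proof}
For the sum rule, insert $Y_\mu(x)=\sum_a(x,A_a)Y_\mu(A_a)$ and use Lemma \ref{l:maps}(c). The map
$Z(A)=\int(x,A)K_\lambda(\mathrm dx)$ is covariant, and for all $\mu\in\ft_\lambda$
\[
\sum_a\Tr[Y_\mu(A_a)Z(A_a)]=d_\lambda\<v_\lambda|Y_\mu(\lu)|v_\lambda\>
=\sum_a\Tr[Y_\mu(A_a)\pi_\lambda(A_a)] .
\]
By Lemma \ref{l:maps}(a) we may take $Y_\mu=Z-\pi_\lambda$. Then
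$\sum_a\Tr[Y_\mu(A_a)^2]=0$, so $Z=\pi_\lambda$.
\end{proof}

For the rest of this section $\fg$ consists of all Hermitian matrices, $G=U(d)$ with $d\ge2$, and
$(A,B)=\Tr[AB]$. We identify diagonal matrices with vectors, so that $\lambda$ is a nonincreasing
list of integers, and
\begin{equation}\label{donate}
\lu_i=\lambda_i+\#\{j:\lambda_j<\lambda_i\}-\#\{j:\lambda_j>\lambda_i\}.
\end{equation}
This is the box donation rule of Ref.~\cite{PSW}. For a vector $p$ we write $p=p^{\le k}+p^{>k}$ for
its parts supported on $i\le k$ and on $i>k$. A map is \emph{positive} if it preserves positive
semidefiniteness.

\begin{lemma}\label{l:split}
Let $\sigma$ be a state on $V_\lambda$, let $\psi\in\sH$, and let $p$ be the symbol of the covariant
map
\begin{equation}\label{Yp}
Y_p(x)=d_\lambda\int\<\psi|g\cdot x|\psi\>\,U_g^\dag\sigma U_g\d g .
\end{equation}
If $\lambda_k>\lambda_{k+1}$, then both $Y_{p^{\le k}}$ and $Y_{p^{>k}}$ are positive.
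\end{lemma}

\begin{proof}
An invariant operator $R\ge0$ on $V_\lambda\otimes\sH$ defines a positive covariant map
$x\mapsto\Tr_\sH[R(I\otimes x)]$. Its symbol has entries
$\<v_\lambda\otimes e_i|R|v_\lambda\otimes e_i\>$, where $\{e_i\}$ is the standard basis. The map
\eqref{Yp} is of this kind. By Pieri's rule $R$ is a nonnegative combination of the projectors $Q_j$
onto the components $V_{\lambda+e_j}$, with $Q_j=0$ when $\lambda+e_j$ is not dominant. So $p$ lies
in the cone generated by the symbols $q^{(j)}$ of the $Q_j$, and every element of this cone gives a
positive map. We show that the cone is stable under $q\mapsto q^{>k}$.

The $q^{(j)}_i$ are classical squared Clebsch--Gordan coefficients, which we compute for
completeness. Put $e_{ab}=|e_a\>\<e_b|$, $E_{ab}=\pi_\lambda(e_{ab})$ and $c_j=\lambda_j-j+1$. By the
Casimir formula, $\Omega=\sum_{a,b}E_{ab}\otimes e_{ba}$ equals $\sum_jc_jQ_j$. Write
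$(u-\Omega)^{-1}=\sum_{a,b}T_{ab}\otimes e_{ba}$ and $\gamma_i(u)=\<v_\lambda|T_{ii}|v_\lambda\>$.
Invariance gives $[T_{bi},E_{ib}]=T_{bb}-T_{ii}$. Since $E_{ab}v_\lambda=0$ for $a<b$, the
expectation of $(u-\Omega)^{-1}(u-\Omega)$ in $v_\lambda\otimes e_i$ reads
\[
1=(u-\lambda_i)\gamma_i-\sum_{b<i}\<v_\lambda|T_{bi}E_{ib}|v_\lambda\>
=(u-c_i)\gamma_i-\sum_{b<i}\gamma_b .
\]
The solution of this recursion is
\begin{equation}\label{resolvent}
\sum_j\frac{q^{(j)}_i}{u-c_j}=\gamma_i(u)=\frac1{u-c_i}\prod_{l<i}\Big(1+\frac1{u-c_l}\Big).
\end{equation}
The $c_j$ are strictly decreasing integers. Thus $q_i^{(j)}=0$ for $i<j$, and the truncation leaves
$q^{(j)}$ unchanged when $j>k$.

Now let $j\le k$, and put $a(u)=\prod_{l\le k}\big(1+\frac1{u-c_l}\big)$. Its residue $s_j$ at $c_j$
is a product of nonnegative factors. Since $c_k-c_{k+1}\ge2$, we also have $a(c_l)>0$ for $l>k$. For
$i>k$ the function $\gamma_i/a$ vanishes at infinity and has at most simple poles, at the points
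$c_l$ with $l>k$, with residues $q_i^{(l)}/a(c_l)$. Evaluating its partial fraction expansion at
$c_j$ gives
\[
q^{(j)}_i=\sum_{l>k}\frac{s_j}{a(c_l)(c_j-c_l)}\,q^{(l)}_i\qquad(i>k).
\]
The coefficients are nonnegative, and the right side vanishes for $i\le k$. So the cone is stable and
$Y_{p^{>k}}$ is positive.

For the other half, let $w$ be the permutation matrix that reverses the basis, and put $x'=wx^Tw$.
The map $x\mapsto x'$ preserves positivity and reverses the diagonal. The representation
$x\mapsto-\pi_\lambda(x')$, that is $g\mapsto U_{w\bar gw}$, has the same highest weight vector
$v_\lambda$ and highest weight $(-\lambda_d,\dots,-\lambda_1)$. For this representation
$x\mapsto Y_p(x')$ has the form \eqref{Yp}, with $w\bar\psi$ in place of $\psi$, and its symbol is $p$
reversed. The first half, applied at $d-k$, shows that $x\mapsto Y_{p^{\le k}}(x')$ is positive.
\end{proof}

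The last lemma concerns $\lambda=(n+l,l,\dots,l)$ with $n\ge1$. Then $V_\lambda$ is the symmetric
subspace of $\sH^{\otimes n}$, $U_g$ equals $g^{\otimes n}$ up to a phase, and $\ft_\lambda$ is
spanned by $I$ and $\lambda$.

\begin{lemma}\label{l:convex}
For such $\lambda$, a unit vector $\psi\in\sH$ and a convex function $\phi:\fg\to\mathbb R$, put
\[
J(x,\xi)=d_\lambda\int\phi(g\cdot x)\,\<\psi^{\otimes n}|U_g\xi U_g^\dag|\psi^{\otimes n}\>\d g .
\]
Then $J(x,\xi)\ge J(y,\chi)$ for every $x\in\fg$ and every state $\xi$ on $V_\lambda$, where
$y=y(x,\xi)\in\ft_\lambda$ is defined by $\Tr y=\Tr x$ and $(\lambda,y)=\Tr[\xi\pi_\lambda(x)]$.
\end{lemma}

\begin{proof}
Both $J(x,\xi)$ and $y$ are unchanged when $x$ and $\xi$ are conjugated together, and both are affine
in $\xi$. We may therefore take $x$ diagonal and average $\xi$ over the diagonal unitaries, which makes
it a mixture of occupation number vectors $|n_1,\dots,n_d\>$. Since $J(\cdot,\chi)$ is convex, it
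suffices to treat one such vector. Then $ny_1=\sum_in_ix_i$.

First let $d=2$, with occupation numbers $a$ and $b$. If $ab=0$ the two sides coincide, so assume
$a,b\ge1$. By rotating, translating and rescaling the argument of $\phi$ we reduce to $\psi=e_1$,
$x=\diag(1,-1)$ and $y=cx$, where $c=(a-b)/n$. The weights in both integrals are invariant under left
multiplication of $g$ by diagonal unitaries. So we may average $\phi$ over rotations of the Bloch
vector about the third axis. It becomes a convex function $\varphi(z,r)$ of the axial component $z$
and the distance $r\ge0$ from the axis, nondecreasing in $r$. Since $|g_{11}|^2$ is uniform on $[0,1]$
under the Haar measure, the claim becomes
\begin{equation}\label{beta}
\E\,\varphi\big(2s-1,\,2\sqrt{s(1-s)}\big)\ge\E\,\varphi\big(c(2t-1),\,2|c|\sqrt{t(1-t)}\big),
\end{equation}
where $s\sim{\rm Beta}(a+1,b+1)$ and $t\sim{\rm Beta}(n+1,1)$.

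The product of independent ${\rm Beta}(\kappa_1,\kappa_2)$ and
${\rm Beta}(\kappa_1+\kappa_2,\kappa_3)$ variables has law ${\rm Beta}(\kappa_1,\kappa_2+\kappa_3)$.
We can thus generate $s$ from $t$ as follows, with all choices independent of $t$. With probability
$a/n$ put $s=\beta t$, where $\beta\sim{\rm Beta}(a+1,b)$. With probability $b/n$ put $1-s=\beta t$,
where $\beta\sim{\rm Beta}(b+1,a)$. Each branch gives $s$ the required law. Using
$a(a+1)-b(b+1)=cn(n+1)$ we find
\[
\E[2s-1\,|\,t]=\frac an\Big(2t\,\frac{a+1}{n+1}-1\Big)-\frac bn\Big(2t\,\frac{b+1}{n+1}-1\Big)
=c(2t-1).
\]
In both branches $s(1-s)=\beta t(1-\beta t)\ge\beta^2t(1-t)$, so
\[
\E\big[\sqrt{s(1-s)}\,\big|\,t\big]\ge\frac{a(a+1)+b(b+1)}{n(n+1)}\sqrt{t(1-t)}\ge|c|\sqrt{t(1-t)} .
\]
The conditional Jensen inequality and monotonicity in $r$ give Eq.~\eqref{beta}.

For general $d$, take $j>1$ with $n_j>0$. Replace $g$ by $gh$, with $h\in U(2)$ acting on the
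coordinates $1$ and $j$, and average over $h$ first. Let $u\in\mathbb C^2$ be formed by these two
coordinates of $g^\dag\psi$. For fixed $g$ the weight is
$|\<u^{\otimes(n_1+n_j)}|h^{\otimes(n_1+n_j)}|n_1,n_j\>|^2$ times a nonnegative factor. That factor is
independent of $h$ and depends on $n_1,n_j$ only through their sum. By the case $d=2$, the value of
$J$ does not increase when $(n_1,n_j)$ is replaced by $(n_1+n_j,0)$, and $x_1,x_j$ are changed so as
to preserve $\Tr x$ and $\sum_in_ix_i$. Doing this for every $j$ leads to the state $\chi$. This state
is invariant under the group $U(d-1)$ acting on the last $d-1$ coordinates. Jensen's inequality over
that group replaces $x_2,\dots,x_d$ by their mean, and the resulting matrix is $y$.
\end{proof}

\section{The main result}

We now turn to the estimation problem, for an arbitrary algebra $\fg$. The averages to be estimated
form the vector $\theta(\rho)=\sum_a\<A_a\>_\rho A_a$. An \emph{estimator} is a POVM $P$ on
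$\sH^{\otimes N}$ with outcome $x\in\fg$, and $(x,A)$ is the estimate of $\<A\>_\rho$. The range of
$x$ is not restricted. We write $\E^P_\rho$ for the expectation with respect to
$\Tr[P(\mathrm dx)\rho^{\otimes N}]$. The estimator is \emph{unbiased} if $x$ is integrable and
$\E_\rho^P\,x=\theta(\rho)$ for all $\rho$. Expectations of convex functions are then well defined,
possibly equal to $+\infty$. It is \emph{covariant} if
$P(g\cdot S)=g^{\otimes N}P(S)g^{\dag\otimes N}$ for all $g\in G$ and all Borel sets $S\subseteq\fg$.

The first step is that of Ref.~\cite{DGP}. Averaging $P$ over permutations of the copies preserves
its statistics and its covariance, so we assume throughout that $P$ is permutation invariant. By
Lemma 1 of Ref.~\cite{DGP}, a permutation invariant operator $X$ is determined by the numbers
$\Tr[X\rho^{\otimes N}]$. Unbiasedness is therefore equivalent to
\begin{equation}\label{unbiased}
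\int(x,A)\,P(\mathrm dx)=\frac1N\sum_{k=1}^NA^{(k)}\qquad\text{for all }A\in\fg,
\end{equation}
where $A^{(k)}$ acts on the $k$th copy.

Decompose $\sH^{\otimes N}=\bigoplus_\lambda V_\lambda\otimes W_\lambda$, so that
$\sum_kA^{(k)}=\bigoplus_\lambda\pi_\lambda(A)\otimes I$. Let $\Pi_\lambda$ project onto a summand and
put $p_\rho(\lambda)=\Tr[\Pi_\lambda\rho^{\otimes N}]$. Our candidate is
\begin{equation}\label{K}
K(S)=\bigoplus_\lambda K_\lambda(NS)\otimes I .
\end{equation}
It measures $\lambda$, then measures the coherent states of $V_\lambda$, and reports $g\cdot\lu/N$. It
is covariant and permutation invariant, and it is unbiased by Corollary \ref{c:sum}.

To compare $K$ with another unbiased estimator $P$, fix $\rho$. By Schur's lemma there are states
$\tau_\lambda$ on $W_\lambda$ such that
\begin{equation}\label{twirl}
\int(g\cdot\rho)^{\otimes N}\d g=\bigoplus_\lambda p_\rho(\lambda)\,\frac I{d_\lambda}\otimes\tau_\lambda .
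\end{equation}
By Eq.~\eqref{unbiased}, the formula
\begin{equation}\label{block}
M_\lambda(S)=\Tr_{W_\lambda}\big[(I\otimes\tau_\lambda)\,\Pi_\lambda P(S/N)\Pi_\lambda\big]
\end{equation}
defines an unbiased POVM on $V_\lambda$. Let $\xi_\lambda$ and $m_\lambda$ be its data in
Eq.~\eqref{density}.

\begin{theorem}\label{t:orbit}
For every unbiased estimator $P$, every state $\rho$, and every convex $G$-invariant function
$F:\fg\to\mathbb R$,
\begin{equation}\label{main}
\int\E^P_{g\cdot\rho}F(x)\d g\ \ge\ \sum_\lambda p_\rho(\lambda)\,F(\lu/N)\ =\ \E^K_\rho F(x).
\end{equation}
If $F$ is strictly convex, $\rho$ is invertible, and $P$ is covariant and permutation invariant, then
equality holds only for $P=K$.
\end{theorem}

\begin{proof}
Put $F_N(x)=F(x/N)$. By Eqs.~\eqref{twirl} and \eqref{block}, the left side equals
$\sum_\lambda p_\rho(\lambda)\int F_N\d m_\lambda$. Fix $\lambda$, and take a subgradient of
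$F_N|_\ft$ at $\lu$. Averaging it over the finite group generated by the reflections in roots
orthogonal to $\lambda$ gives a subgradient $\mu\in\ft_\lambda$:
\begin{equation}\label{tangent}
F_N(h)\ge F_N(\lu)+(\mu,h-\lu)\qquad\text{for all }h\in\ft .
\end{equation}
Let $\alpha$ be a simple root with $(\alpha,\lambda)>0$, and let $h$ be the reflection of $\lu$ in
$\alpha$. Then $F_N(h)=F_N(\lu)$, and $h-\lu$ is a negative multiple of $\alpha$. Hence
$(\mu,\alpha)\ge0$, and $\mu$ is dominant. Lemma \ref{l:maps}(b) and the sum rule \eqref{sumrule} give
\[
\int(\mu,x^+)\,m_\lambda(\mathrm dx)\ge(\mu,\lu).
\]
Integrating Eq.~\eqref{tangent} at $h=x^+$ now yields $\int F_N\d m_\lambda\ge F_N(\lu)$, which proves
Eq.~\eqref{main}.

Assume equality under the further hypotheses. All $p_\rho(\lambda)$ are positive, and strict convexity
forces $x^+=\lu$ for $m_\lambda$-almost all $x$. By covariance $m_\lambda$ is then the invariant
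probability on the orbit of $\lu$. The sum rule with $\mu=\lambda$ shows that $\xi_\lambda(x)$ is
supported on the top eigenspace of $\pi_\lambda(x)$. For $x=\lu$ this eigenspace is
$\mathbb Cv_\lambda$. Indeed, a nonzero product of simple lowering operators applied to $v_\lambda$
must begin with a root satisfying $(\alpha,\lambda)>0$, and then $(\alpha,\lu)>0$.

Since $\tau_\lambda$ is invertible, $\Pi_\lambda P(\cdot/N)\Pi_\lambda$ therefore has a density with
respect to $m_\lambda$, of the form $d_\lambda U_g\chi U_g^\dag\otimes D(x)$ at $x=g\cdot\lu$. The
partial trace of this measure over $V_\lambda$ is an invariant measure on a single orbit with total
mass $d_\lambda I$, so $D=I$ almost everywhere. Finally, different $\lambda$ have disjoint orbits. By
positivity the off-diagonal blocks of $P$ vanish, and $P=K$.
\end{proof}

The right side of Eq.~\eqref{main} is constant on each orbit of states. So, among unbiased estimators,
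$K$ is minimax on every $G$-invariant set of states and is optimal on average for every invariant
prior. Among covariant ones it is optimal at each state. For differentiable $F$ the same statements
hold for the cost $F(x)-F(\theta)-(\nabla F(\theta),x-\theta)$, with $\theta=\theta(\rho)$, because the
linear term has zero mean and $F(\theta)$ is constant on orbits. The choice $F(x)=|x|^2$ gives the
total squared error.

When $\fg$ consists of all Hermitian matrices, with the trace product, we have $\theta(\rho)=\rho$ and
$K$ is the debiased Keyl estimator. In this case optimality extends to costs that depend on the
eigenvectors of the estimate.

\begin{theorem}\label{t:state}
Let $P$ be a $U(d)$-covariant unbiased estimator of the density matrix.

{\rm(a)} For every state $\rho$ and every convex $f:\mathbb R\to\mathbb R$ one has
$\E^P_\rho f(x)\ge\E^K_\rho f(x)$ in the operator order. That is,
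\[
\E^P_\rho\<\psi|f(x)|\psi\>\ge\E^K_\rho\<\psi|f(x)|\psi\>\qquad\text{for all }\psi\in\sH .
\]

{\rm(b)} If $\rho$ is pure, or if $d=2$, then $\E^P_\rho\phi(x)\ge\E^K_\rho\phi(x)$ for every real
convex function $\phi$ on the Hermitian matrices.
\end{theorem}

\begin{proof}
By Schur--Weyl duality,
$\rho^{\otimes N}=\bigoplus_\lambda p_\rho(\lambda)\,\sigma_\lambda\otimes\tau_\lambda$ with states
$\sigma_\lambda$ on $V_\lambda$ and with $\tau_\lambda$ maximally mixed. So $Nx$ has distribution
$\sum_\lambda p_\rho(\lambda)\Tr[\sigma_\lambda M_\lambda(\cdot)]$. After rescaling $f$ and $\phi$, it
suffices to compare $M_\lambda$ with $K_\lambda$ in the state $\sigma=\sigma_\lambda$. We drop the
subscript from $\xi_\lambda$ and $m_\lambda$. Being covariant, $M_\lambda$ equals its group average,
so
\begin{equation}\label{seed}
\int\phi(x)\Tr[\sigma M_\lambda(\mathrm dx)]
=\int m(\mathrm dx)\ d_\lambda\!\int\phi(g\cdot x)\Tr[\sigma U_g\xi(x)U_g^\dag]\d g .
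\end{equation}
For $K_\lambda$ the same formula holds with the single pair $(x,\xi)=(\lu,\chi)$.

(a) Take $\phi(x)=\<\psi|f(x)|\psi\>$. In terms of the map \eqref{Yp}, the claim is
\begin{equation}\label{claim}
\int\Tr[\xi(x)\,Y_p(f(x))]\,m(\mathrm dx)\ge\sum_ip_i\,f(\lu_i).
\end{equation}
Schur's lemma gives $Y_\mu(I)=(\Tr\mu)I$. Together with the sum rule, this yields equality for affine
$f$. Next let $f(s)=(s-t)_+=\max(s-t,0)$, and let $k$ be the number of indices with $\lu_i>t$. Either
$\lambda_k>\lambda_{k+1}$, or $k\in\{0,d\}$ and the conclusion of Lemma \ref{l:split} is trivial.
Positivity of $Y_{p^{>k}}$, and then of $Y_{p^{\le k}}$, gives
\[
Y_p\big((x-tI)_+\big)\ge Y_{p^{\le k}}\big((x-tI)_+\big)\ge Y_{p^{\le k}}(x-tI).
\]
By the sum rule, the left side of Eq.~\eqref{claim} is thus at least $\sum_{i\le k}p_i(\lu_i-t)$,
which equals the right side. For a general convex $f$, let $f_0$ be the maximum of supporting lines of
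$f$ at $\lu_1,\dots,\lu_d$. It is an affine function plus a finite nonnegative combination of
functions $(s-t)_+$, so it satisfies Eq.~\eqref{claim}. Since $Y_p$ is positive, and $f\ge f_0$ with
equality at each $\lu_i$, so does $f$.

(b) If $\rho$ is pure, only $\lambda=(N,0,\dots,0)$ occurs, and $\sigma=\rho^{\otimes N}$. If $d=2$,
put $n=\lambda_1-\lambda_2$. For $n=0$ the space $V_\lambda$ is one-dimensional, $K_\lambda$ has a
single outcome, and the claim is Jensen's inequality. For $n\ge1$ the state $\sigma$ is proportional
to the restriction of $\rho^{\otimes n}$ to the symmetric subspace, and hence to
\[
\int\big(\rho^{1/2}g|e_1\>\<e_1|g^\dag\rho^{1/2}\big)^{\otimes n}\d g .
\]
In all remaining cases, then, $\lambda$ is as in Lemma \ref{l:convex} and $\sigma$ is a mixture of
states $|\psi\>\<\psi|^{\otimes n}$. By linearity we may take it to be one of them. The sum rule with
$\mu=I$ and $\mu=\lambda$ says that $\int y(x,\xi(x))\,m(\mathrm dx)=\lu$. Lemma \ref{l:convex} and
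the convexity of $J(\cdot,\chi)$ give
\[
\int J(x,\xi(x))\,m(\mathrm dx)\ge\int J\big(y(x,\xi(x)),\chi\big)\,m(\mathrm dx)\ge J(\lu,\chi).
\]
By Eq.~\eqref{seed} this is the claim.
\end{proof}

With $f(s)=s^2$, part (a) says that $K$ minimizes the matrix $\E_\rho(x-\rho)^2$. It therefore
minimizes the mean of every cost $\Tr[B(x-\rho)^2]$ with $B\ge0$, including state-dependent weights
such as $B=\rho^{-1}$. Part (b) covers the mean distance from $\rho$ in any norm, as well as the
variance and the moment generating function of the estimate of each individual observable. We do not
know whether part (b) extends to mixed states with $d\ge3$.

It remains to evaluate the minimal total error $\epsilon_N(\fg)^2=\E^K_\rho|x-\theta(\rho)|^2$.
Applying Eq.~\eqref{project} with $\mu=\lu$ and with $\mu=\lambda$ gives
$|\lu|^2=C_\lambda+(2\delta,\lu)$. Moreover,
\[
\sum_\lambda p_\rho(\lambda)C_\lambda=\sum_a\Tr\Big[\Big(\sum_kA_a^{(k)}\Big)^2\rho^{\otimes N}\Big]
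=N\sum_a\<A_a^2\>_\rho+N(N-1)|\theta(\rho)|^2 .
\]
By Theorem \ref{t:orbit}, the least total squared error of any unbiased estimator, in the worst case
or on average over the orbit of $\rho$, is therefore exactly
\begin{equation}\label{error}
\epsilon_N(\fg)^2=\frac1N\sum_a\big(\<A_a^2\>_\rho-\<A_a\>_\rho^2\big)
+\frac1{N^2}\sum_\lambda p_\rho(\lambda)\sum_{\alpha>0}(\alpha,\lu).
\end{equation}
For the three components of an angular momentum, taken as the orthonormal basis, the sum over roots
equals $j+1$ when the $N$ systems have total spin $j>0$, and vanishes when $j=0$. For the density
matrix one obtains
\begin{equation}
\epsilon_N^2=\frac{d-\Tr\rho^2}N+\frac1{N^2}\sum_\lambda p_\rho(\lambda)\sum_{i<j}(\lu_i-\lu_j),
\end{equation}
with $\lu$ given by Eq.~\eqref{donate}. This is Scott's value $d^2+d-1-\Tr\rho^2$ for $N=1$, and it is
$(d-1)(2N+d)/N^2$ on pure states.

The first term of Eq.~\eqref{error} is the sum of the single-observable optima of Ref.~\cite{DGP}, as
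if each $A_a$ had all $N$ copies to itself. The second term is the noise that a joint measurement must
add. When the observables commute there are no roots, this term vanishes, and $K$ has the statistics
of measuring each copy separately and averaging the results.

\begin{thebibliography}{99}
\bibitem{DGP} G. M. D'Ariano, V. Giovannetti, and P. Perinotti, \emph{Optimal estimation of quantum
observables}, J. Math. Phys. {\bf 47}, 022102 (2006).
\bibitem{GB} M. Gu\c t\u a and C. Butucea, \emph{Quantum U-statistics}, arXiv:1004.2452.
\bibitem{BOW} C. B\u adescu, R. O'Donnell, and J. Wright, \emph{Quantum state certification},
Proc. 51st ACM STOC (2019).
\bibitem{DWC} A. Dasgupta, N. A. Warsi, and P. Chatterjee, \emph{Cram\'er--Rao efficiency and
concentration bounds for quantum U-statistics}, arXiv:2609.08745.
\bibitem{YCH} Y. Yang, G. Chiribella, and M. Hayashi, \emph{Attaining the ultimate precision limit in
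quantum state estimation}, arXiv:1802.07587.
\bibitem{Scott} A. J. Scott, \emph{Tight informationally complete quantum measurements},
J. Phys. A {\bf 39}, 13507 (2006).
\bibitem{Keyl} M. Keyl, \emph{Quantum state estimation and large deviations},
Rev. Math. Phys. {\bf 18}, 19 (2006).
\bibitem{Hayashi} M. Hayashi, \emph{Asymptotic estimation theory for a finite-dimensional pure state
model}, J. Phys. A {\bf 31}, 4633 (1998).
\bibitem{BCV} A. Botero, M. Christandl, and P. Vrana, \emph{Large deviation principle for moment map
estimation}, Electron. J. Probab. {\bf 26} (2021).
\bibitem{GPS} D. Grier, H. Pashayan, and L. Schaeffer, \emph{Sample-optimal classical shadows for pure
states}, Quantum {\bf 8}, 1373 (2024).
\bibitem{PSW} A. Pelecanos, J. Spilecki, and J. Wright, \emph{The debiased Keyl's algorithm: a new
unbiased estimator for full state tomography}, arXiv:2510.07788.
\bibitem{PSTW} A. Pelecanos, J. Spilecki, E. Tang, and J. Wright, \emph{Mixed state tomography reduces
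to pure state tomography}, arXiv:2511.15806.
\bibitem{Rubin} R. Rubin, \emph{Sample complexity of learning fermionic and bosonic Gaussian states
with single-copy and entangled measurements}, arXiv:2611.13428; see in particular Remark 10.2.
\bibitem{GMPW} A. Grootveld, A. Maloney, J. Pollack, and P. Wu, \emph{The optimal rate function in
covariant quantum state tomography}, arXiv:2606.16948.
\bibitem{Appleby} D. M. Appleby, \emph{Optimal measurements of spin direction}, quant-ph/9911021.
\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, Boston,
2002).
\bibitem{Simon} B. Simon, \emph{The classical limit of quantum partition functions},
Commun. Math. Phys. {\bf 71}, 247 (1980).
\end{thebibliography}
\end{document}
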